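\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Rational homology spheres as links]{Rational homology spheres of dimension $4k+1$ as links of hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every non-degenerate skew-symmetric lattice with a quadratic refinement is stably isomorphic to the Milnor lattice of an isolated hypersurface singularity. The number of variables is controlled by the quadratic refinement. As a consequence, a highly connected rational homology sphere of dimension $4k+1$ which bounds a parallelizable manifold is the link of such a singularity, provided that its homology has no element of order $2^{k+1}$.
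\end{abstract}
\maketitle

\section*{Introduction}

J.~Milnor \cite{M} proved that the link of an isolated hypersurface singularity in $\CC^{n+1}$ is an $(n-2)$-connected manifold of dimension $2n-1$ which bounds a parallelizable manifold. E.~Brieskorn \cite{B} showed that, for $n \geq 3$, every homotopy sphere with these properties is such a link. One would like to know the same for other manifolds. This is the hypersurface case of the problem of deciding which manifolds are links, see J.~Koll\'ar's survey \cite[Problem~1 and No.~63]{Ko3}.

The manifolds in question were classified by C.~T.~C.~Wall \cite{W1,W2} and A.~H.~Durfee \cite{D1}. For odd $n$ they are determined by a skew-symmetric lattice together with a quadratic function $q$ with values in $\ZZ/2$, up to stable isomorphism. The same data enter W.~A.~M.~Janssen's classification of skew-symmetric vanishing lattices \cite{J}. Durfee and L.~H.~Kauffman \cite{DK} and C.~P.~Boyer and K.~Galicki \cite{BG1,BG2} realized many of these manifolds by weighted homogeneous polynomials. However, a circle action restricts the torsion of a link \cite{Ko1}, and the function $q$ is in general hard to compute, as is pointed out in \cite{BG1}.

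Here we treat the non-degenerate lattices, which correspond to the rational homology spheres. The stable class of such a lattice is given by a finite group of the form $A \oplus A$, by an integer $j \geq 0$ which we call the {\em level}, and, if $j=0$, by an Arf invariant. The level is positive if $q$ does not vanish on the radical of the lattice modulo $2$. It then singles out a direct summand $\ZZ/2^j$ of $A$. We show that {\em all stable classes are realized by Milnor lattices}. Four variables suffice for level $0$ and $2j+2$ variables for level $j \geq 1$, see Table~\ref{TabMain}. It follows that Milnor's conditions characterize the links among the rational homology spheres of dimension $4k+1$ whose homology has no element of order $2^{k+1}$. The levels $j>k$ in a fixed dimension $4k+1$ remain open.

Level $0$ is obtained by adding a cusp $z^3+w^2$ to a plane curve singularity $\gamma$ with prescribed Alexander module at a primitive sixth root of unity. For positive level we start from a loop polynomial, of the kind studied in \cite{Ko2}, and add a monomial whose weighted degree is smaller by one. This splits off a single critical point of type $A_1$. The Milnor lattice of the remaining singularity has corank one in the old lattice, and the radical of the old lattice survives in it modulo $2^j$. The exponents are found by a recursion of Sylvester type, a device which is used for other purposes in \cite{ETW}. Finally, we insert the curve $\gamma$ along a coordinate axis. This step is a variant of the description of series of singularities due to Y.~Yomdin \cite{I} and D.~Siersma \cite{Si}.

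\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Level & Arf & Group & Polynomial & Variables \\
\hline
$0$ & $0$ or $1$ & $A \oplus A$ & $\gamma(x,y)+z^3+w^2$ & $4$ \\
$j \geq 1$ & -- & $(\ZZ/2^j)^2 \oplus A \oplus A$ & $F_\gamma$, see (\ref{eq:F}) & $2j+2$ \\
\hline
\end{tabular}
\end{center}
\caption{The stable classes ($A$ is any finite abelian group)} \label{TabMain}
\end{table}

\section{Quadratic lattices}

We begin with the algebra. A {\em quadratic lattice} is a finitely generated free abelian group $H$ with a skew-symmetric form $\langle \ , \ \rangle : H \times H \to \ZZ$ and a function $q: H \to \ZZ/2$ such that
\[ q(\alpha+\beta)=q(\alpha)+q(\beta)+\langle \alpha,\beta \rangle \bmod 2. \]
The function $q$ factors through $H/2H$ and is additive on the radical of $H/2H$. We put
\[ T(H):= \coker (H \to {\rm Hom}(H,\ZZ)) \]
and call $H$ {\em non-degenerate} if this group is finite.

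Let $U(d)$ and $U'(d)$ be the planes with a basis $e,f$ such that $\langle e,f \rangle=d$ and $q(e)=q(f)=0$, respectively $q(e)=q(f)=1$. Two quadratic lattices are {\em stably isomorphic} if they become isomorphic after adding copies of $U(1)$.

\begin{definition}
The {\em level} of a non-degenerate quadratic lattice $H$ is the largest integer $j \geq 1$ for which there is an $\alpha \in H$ with $q(\alpha)=1$ and $\langle \alpha,H \rangle \subset 2^j\ZZ$. If there is no such integer, then the level is $0$.
\end{definition}

If the level is $0$, then $q$ descends to the quotient of $H/2H$ by its radical and has an Arf invariant there. The following proposition is essentially known, cf.\ \cite{W2,J}. We include the short proof.

\begin{proposition} \label{prop:class}
A non-degenerate quadratic lattice $H$ is determined up to stable isomorphism by the group $T(H)$, the level $j$, and, if $j=0$, the Arf invariant. There is a finite abelian group $A$ with $T(H) \cong (\ZZ/2^j)^2 \oplus A \oplus A$.
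\end{proposition}

\begin{proof}
The lattice is an orthogonal sum of planes with bases $e_i,f_i$ and $\langle e_i,f_i \rangle=d_i>0$, where $d_1 | d_2 | \cdots$. Then $T(H) \cong \bigoplus_i (\ZZ/d_i)^2$. So the $d_i$ are determined by $T(H)$ and the rank. Since ${\rm SL}_2(\ZZ)$ maps onto ${\rm SL}_2(\ZZ/2)$, the $i$-th plane is isomorphic to $U(d_i)$ or to $U'(d_i)$. In the second case we call it marked. The level is the largest exponent of $2$ in a number $d_i$ belonging to a marked plane, and it is $0$ if no plane is marked. This gives the last assertion.

For $i<l$ we obtain a new decomposition with the same numbers $d_i$ by the substitution
\begin{equation} \label{eq:move}
e_i \mapsto e_i+e_l, \qquad f_l \mapsto f_l-(d_l/d_i)f_i .
\end{equation}
If $q(e_l)=1$, then it changes $q(e_i)$ and keeps $f_i$ and $e_l$. Applying it to the bases $(e_i,f_i)$ and $(f_i,-e_i)$ in turn, we can remove the mark from the $i$-th plane. Taking for $l$ the last marked plane, we arrive at a decomposition with at most one marked plane.

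Suppose that this is the $i$-th plane, and let $l$ be the last index such that $d_l/d_i$ is odd. If $l>i$, then (\ref{eq:move}) produces $q(f_l)=1$. Using the basis $(f_l,-e_l)$, we again remove the mark from the $i$-th plane. Therefore we may assume that all planes are unmarked, except possibly the last one for which the exponent of $2$ in $d_l$ is $j$. If $j>0$, then this plane is marked. If $j=0$, then it is marked precisely if the Arf invariant is $1$.
\end{proof}

\section{Milnor lattices and links} \label{sect:links}

We collect the facts about singularities which will be needed. General references are \cite{M} and \cite{AGV}.

Let $f:(\CC^{n+1},0) \to (\CC,0)$ have an isolated critical point. We denote by $V_f$ the Milnor fibre, by $K_f \cong \partial V_f$ the link, by $H_f=\widetilde{H}_n(V_f;\ZZ)$ the Milnor lattice, by $\mu(f)$ its rank, by $h_f$ the monodromy, and by $\Delta_f$ the characteristic polynomial of $h_f$. For $n \geq 2$ one has
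\[ H_{n-1}(K_f;\ZZ) \cong T(H_f) \cong \coker(h_f-1). \]
This group is trivial if no eigenvalue of $h_f$ is $1$ or has prime power order. The radical of $H_f$ is the kernel of $h_f-1$, and the same holds modulo any integer.

The Seifert form $L$ on $H_f$ is unimodular and invariant under $h_f$. For functions $f$ and $g$ in disjoint sets of variables one has $H_{f+g}=H_f \otimes H_g$ and $h_{f+g}=h_f \otimes h_g$, and the Seifert form is the tensor product up to sign \cite{ST,Sa}. In particular, $\Delta_{f+w^2}(t)=\pm \Delta_f(-t)$.

Now let $n \geq 3$ be odd. Then $q(\alpha):=L(\alpha,\alpha) \bmod 2$ makes $H_f$ a quadratic lattice, and $q$ is equal to $1$ on the vanishing cycles. Adding two squares to $f$ does not change the invariants of Proposition~\ref{prop:class}. If $f'$ is a critical point of a small deformation of $f$, then $H_{f'}$ is the quadratic sublattice of $H_f$ spanned by a part of a distinguished basis of vanishing cycles. In particular, the quadratic lattice is constant in a connected family with constant Milnor number.

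The level can be read off from the embedded link. The group $H_n(K_f;\ZZ/m)$ is the radical of $H_f/mH_f$. For $\alpha \in H_n(K_f;\ZZ/2)$, the value $q(\alpha)$ is the linking number modulo $2$ in $S^{2n+1}$ of $\alpha$ with its translate along a nowhere vanishing normal field of $K_f$. All such fields are homotopic, since $K_f$ is simply connected. Thus the level is at least $j \geq 1$ if and only if some class in $H_n(K_f;\ZZ/2^j)$ has a reduction modulo $2$ with self-linking number $1$.

The next proposition summarizes what we use from differential topology.

\begin{proposition} \label{prop:wall}
Let $n \geq 3$ be odd and let $\Sigma$ be a smooth closed $(n-2)$-connected rational homology sphere of dimension $2n-1$ which bounds a parallelizable manifold. There is a non-degenerate quadratic lattice $H$ with $T(H) \cong H_{n-1}(\Sigma;\ZZ)$ and with the following property. If $f$ is a singularity in $n+1$ variables and $H_f$ is stably isomorphic to $H$, then $K_f$ is diffeomorphic to $\Sigma$.
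\end{proposition}

\begin{proof}
By surgery \cite{KM}, $\Sigma$ bounds an $(n-1)$-connected parallelizable manifold $W$. By \cite{Sm}, $W$ is a disc with $n$-handles attached, and so is $V_f$. By \cite{W1}, such a manifold is determined up to diffeomorphism by the intersection form on $H=H_n(W;\ZZ)$ and the map $\nu: H \to \pi_{n-1}({\rm SO}(n))$ given by the normal bundles of embedded spheres. One has $\nu(\alpha+\beta)=\nu(\alpha)+\nu(\beta)+\langle \alpha,\beta \rangle \tau$, where $\tau$ is the class of the tangent bundle of $S^n$. Since $W$ is parallelizable, $\nu$ takes values in the subgroup generated by $\tau$. This subgroup has order $2$ for $n \neq 3,7$ and is trivial for $n=3,7$. Hence $\nu=q \cdot \tau$ for a quadratic function $q$.

For $V_f$ this equation holds with the function $q$ defined above, because the normal bundle of a vanishing cycle is $\tau$. Finally, adding $U(1)$ corresponds to an interior connected sum with $S^n \times S^n$, which does not change the boundary.
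\end{proof}

We call $H$ a {\em lattice of} $\Sigma$.

We shall also use the following case of A.~N.~Varchenko's formula \cite{V}. Let $f$ be a polynomial in $m$ variables with an isolated critical point at the origin. Suppose that the exponents of $f$ on each compact face of its Newton polyhedron are linearly independent. Then $f$ is Newton non-degenerate, and
\begin{equation} \label{eq:var}
\Delta_f(t)=(t-1)^{(-1)^m} \prod_{I \neq \emptyset} \ \prod_{\sigma} \, (t^{m_\sigma}-1)^{(-1)^{m-|I|} \det(\sigma)/m_\sigma}.
\end{equation}
Here $I \subset \{1, \ldots, m\}$, and $\sigma$ runs through the compact faces with $|I|$ vertices which lie in $\RR^I$. The number $\det(\sigma)$ is the absolute value of the determinant of these vertices. The number $m_\sigma$ is the least common denominator of the {\em weights} of $\sigma$, i.e.\ of the coefficients of the linear form on $\RR^I$ which is equal to $1$ on $\sigma$. It divides $\det(\sigma)$.

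\section{Plane curves}

Let $\zeta=e^{2\pi i/6}$ and $\Lambda=\ZZ[\zeta]$. Note that $\zeta^M-1$ is a unit of $\Lambda$ if $M$ is prime to $6$. We consider the curve singularities
\begin{equation} \label{eq:gamma}
\gamma(x,y)=\prod_{\nu=1}^s \big( (y-\nu x)^{m_\nu}+x^{l_\nu} \big), \qquad l_\nu>m_\nu \geq 1, \quad \gcd(l_\nu,m_\nu)=1.
\end{equation}
Put $M=\sum_\nu m_\nu$. The polynomial $\gamma$ is monic of degree $M$ in $y$, one has $\gamma(0,y)=y^M$, and $\gamma(x,\cdot)$ has simple roots for small $x \neq 0$.

\begin{lemma} \label{lem:curve}
Let $A$ be a finite abelian group and $\varepsilon \in \{0,1\}$. There is a curve {\rm (\ref{eq:gamma})} with $M>1$ prime to $6$ such that
\begin{itemize}
\item[(i)] the cokernel of $h_\gamma \otimes \zeta-1$ on $H_\gamma \otimes \Lambda$ is isomorphic to $A \oplus A$,
\item[(ii)] $h_\gamma$ has no eigenvalue of order $2$ or $6$,
\item[(iii)] $\mu(\gamma) \equiv \dim A/2A+\varepsilon \pmod 2$.
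\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be prime to $6$ and let $b_\nu=l_\nu+M-m_\nu$ be the intersection number of $\gamma$ with the line $y=\nu x$. Let $C$ be the exterior of the link of $\gamma$ in $S^3$. We consider homology with coefficients in $\Lambda$, twisted by the character $\chi$ which sends every meridian to $\zeta$. By the Wang sequence of the Milnor fibration, the cokernel in (i) is $H_1(C;\Lambda)$.

We decompose $C$ as in \cite{EN}. The $\nu$-th branch is a cable on the Hopf circle cut out by the line $y=\nu x$. Hence $C=C_0 \cup C_1 \cup \ldots \cup C_s$, where $C_0$ is the exterior of these $s$ Hopf circles and $C_\nu$ is the exterior of the $\nu$-th branch in a solid torus around the $\nu$-th circle. The space $C_0$ and its boundary tori are products with a Hopf circle, on which $\chi$ has the value $\zeta^M$. So they are acyclic and $H_1(C;\Lambda)=\bigoplus_{\nu \geq 1} H_1(C_\nu;\Lambda)$.

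The cable space $C_\nu$ has the fundamental group $\langle c,c' \, | \, [c^{m_\nu},c'] \rangle$, where $c$ is the core of the solid torus. Thus $\chi(c)=\zeta^{b_\nu}$. Since $\chi$ takes the value $\zeta$ on $C_\nu$, the elements $\chi(c)-1$ and $\chi(c')-1$ generate the unit ideal. Therefore the module of $1$-cycles of the presentation is freely generated by $(1-\chi(c'),\chi(c)-1)$. The boundary of the relation is $1+\chi(c)+\ldots+\chi(c)^{m_\nu-1}$ times this cycle. We obtain
\begin{equation} \label{eq:H1}
H_1(C;\Lambda) \cong \bigoplus_{\nu=1}^s \Lambda \big/ \big(1+\zeta^{b_\nu}+\ldots+\zeta^{(m_\nu-1)b_\nu} \big).
\end{equation}

Write $A$ as a sum of cyclic groups. For each summand we take a branch whose $m_\nu$ is its order. If $\varepsilon=1$, then we take an extra branch with $m_\nu=2$. We add branches with $m_\nu=1$ until $s \geq 2$ and $M$ is prime to $6$. We then choose the $l_\nu$ so that $b_\nu \equiv 2 \pmod 6$ for the extra branch and $b_\nu \equiv 0 \pmod 6$ for all others. This is compatible with $\gcd(l_\nu,m_\nu)=1$, because $M$ is prime to $6$. Since $1+\zeta^2$ is a unit, (\ref{eq:H1}) is $A \otimes \Lambda \cong A \oplus A$.

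By A'Campo's formula \cite{AC},
\[ \Delta_\gamma(t)=(t-1)(t^M-1)^{s-2} \prod_{\nu=1}^s \frac{t^{m_\nu b_\nu}-1}{t^{b_\nu}-1}. \]
This implies (ii). Finally, $\mu(\gamma) \equiv s-1 \pmod 2$. As $M$ is odd, $s-1$ has the parity of the number of even $m_\nu$. This gives (iii).
\end{proof}

\begin{proposition} \label{prop:zero}
For $\gamma$ as in Lemma~\ref{lem:curve}, the Milnor lattice $H$ of $\gamma(x,y)+z^3+w^2$ has $T(H) \cong A \oplus A$, level $0$, and Arf invariant $\varepsilon$.
\end{proposition}

\begin{proof}
The monodromy of $z^3+w^2$ is multiplication by $\zeta$ on $\Lambda$. So the first claim is Lemma~\ref{lem:curve}(i). The map $z \mapsto \zeta^2z$ induces an automorphism $\psi$ of the quadratic lattice $H$ with $1+\psi+\psi^2=0$. On the radical of $H/2H$ we get $3q(\alpha)=q(\alpha+\psi\alpha+\psi^2\alpha)=0$. Hence the level is $0$.

On the quotient of $H/2H$ by the radical, the equation $q(\alpha+\psi\alpha)=q(\psi^2\alpha)$ gives $q(\alpha)=\langle \alpha,\psi\alpha \rangle$. So a vector $\alpha$ with $q(\alpha)=1$ spans, together with $\psi\alpha$, an invariant non-degenerate plane of Arf invariant $1$. By induction the quotient is an orthogonal sum of such planes. Their number is $\mu(\gamma)-\dim A/2A$, which has the parity of $\varepsilon$.
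\end{proof}

\section{Loop polynomials} \label{sect:loop}

In this section and the next one we fix $j \geq 1$, put $n=2j+1$, and fix a curve $\gamma$ as in Lemma~\ref{lem:curve}. Let $\Pi$ be a positive multiple of $6M$ and of the orders of all eigenvalues of $h_\gamma$.

We set $a_1=2$ and $a_2=\ldots=a_{n-1}=\Pi$. Starting from $u_0=0$ and $D_0=1$, we define
\[ u_i=D_{i-1}-u_{i-1}, \qquad p_i=a_iu_i+1, \qquad D_i=p_iD_{i-1} \qquad (1 \leq i \leq n-1), \]
and we put $\omega_i=u_i/D_i$. Thus $p_1=3$, and $p_i \equiv 1 \pmod \Pi$ for $i \geq 2$. By induction, for $i \geq 1$ the number $u_i$ is positive, prime to $D_i$, and of the same parity as $i$. Moreover,
\begin{equation} \label{eq:omega}
\omega_{i-1}+p_i\omega_i=1, \qquad a_1\omega_1+\ldots+a_i\omega_i=1-\frac{1}{D_i}.
\end{equation}
We write $D=D_{n-2}$. This number is odd and prime to $M$, and $\gcd(D,\Pi)=3$.

Let $p_n$ and $a_n$ be two further integers and let $a=(a_1,\ldots,a_n)$. Denote by $v_1,\ldots,v_n$ the exponents of the monomials of the loop polynomial
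\[ x_nx_1^3+x_1x_2^{p_2}+\ldots+x_{n-2}x_{n-1}^{p_{n-1}}+x_{n-1}^Mx_n^{p_n}, \]
in this order, and by $E=(E_{il})$ the matrix with these rows. Indices of $E$ are read modulo $n$. Since $n$ is odd, $d:=\det E=D_{n-1}p_n+M$.

\begin{lemma} \label{lem:exp}
One can choose $p_n>a_n \geq 2$ so that $d \equiv 2 \pmod 4$ and
\[ da=r_1v_1+\ldots+r_nv_n, \qquad r_1+\ldots+r_n=d-1, \]
with positive odd integers $r_i$.
\end{lemma}

\begin{proof}
The first equation defines integers $r_i$. If $\one$ is the column with all entries $1$, then $\det(E-\one a)=d-\sum r_i$. The numbers $p_n$ and $a_n$ occur only in the last column of $E-\one a$. Therefore this determinant is an affine function of $p_n$ and $a_n$. By (\ref{eq:omega}), the coefficient of $p_n$ is $D_{n-1}(1-\sum_{i<n}a_i\omega_i)=1$, and the coefficient of $a_n$ is $-b$, where
\[ b=D_{n-1}(1-M\omega_{n-1})=D_{n-1}-Mu_{n-1} \geq (\Pi-M)u_{n-1}+1>1. \]
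The number $b$ is odd, since $u_{n-1}$ is even. So the second equation reads $p_n=ba_n+b'$ with a constant $b' \in \ZZ$. For large $a_n$ in a suitable class modulo $4$ we get $p_n>a_n$ and $d \equiv 2 \pmod 4$. Then $p_n$ is odd.

The vector $\rho=(r_1/d,\ldots,r_n/d)$ is the unique solution of the equations
\[ \rho_i=(a_i-E_{i+1,i}\,\rho_{i+1})/p_i \qquad (i \bmod n). \]
Since $E_{i+1,i}<a_i<p_i$, the right-hand sides map the cube $[0,1]^n$ into its interior. By Brouwer's theorem all $r_i$ are positive. The same equations give $r_i \equiv r_{i+1} \pmod 2$. Since the sum of the $r_i$ is odd, they are all odd.
\end{proof}

\begin{example}
Let $j=1$, $M=5$, and $\Pi=30$. Then $p_2=61$ and $p_3=173a_3-86$. For $a_3=5$ we get the loop $x_3x_1^3+x_1x_2^{61}+x_2^5x_3^{779}$ with $d=142562$, the vector $a=(2,30,5)$, and $(r_1,r_2,r_3)=(71693,70045,823)$.
\end{example}

Let $\sigma_0$ be the simplex with the vertices $v_1,\ldots,v_n$. For $1 \leq i \leq n$, let $\sigma_i$ be obtained from $\sigma_0$ by replacing $v_i$ by $a$. Then $\det(\sigma_0)=d$ and $\det(\sigma_i)=r_i$. The linear form which is $1$ on $\sigma_0$ has the value $1-1/d$ at $a$. The one which is $1$ on $\sigma_i$ has the value $1+1/r_i$ at $v_i$. It follows that $m_{\sigma_0}=d$ and $m_{\sigma_i}=r_i$.

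The weights $\ell_1,\ldots,\ell_n$ of each of these $n+1$ simplices are positive. Indeed, they are the unique solution of equations $\ell_i=(\beta_i-E_{i,i-1}\ell_{i-1})/p_i$ with $1 \leq \beta_i \leq 2$. Since $2E_{i,i-1}<p_{i-1}$, the right-hand sides are positive on $\prod_i [0,2/p_i]$ and map this box into itself. We fix an integer $p_0 \geq 7$ such that $p_0\ell_1>1$ for all $n+1$ simplices.

For a positive integer $N$ we put $\kappa=p_n+NM+1$. We call $N$ {\em admissible} if $\kappa$ is odd and $(\kappa-1)u_{n-2} \equiv 1 \pmod D$. There are arbitrarily large admissible $N$, because $M$ is prime to $2D$ and $u_{n-2}$ is prime to $D$. The numbers
\[ c_i=\big((\kappa-1)u_i+(-1)^i\big)/D_i \qquad (0 \leq i \leq n-2) \]
satisfy $c_0=1$ and $c_{i-1}+p_ic_i=\kappa-1$. For admissible $N$ the last one is an integer, and hence all of them are. We define
\[ P_\lambda=\sum_{i=1}^n x^{v_i}+\lambda x^a+x_1^{p_0}, \qquad f_\lambda=P_\lambda+x_n^\kappa \qquad (\lambda \in \CC). \]

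\begin{lemma} \label{lem:newton}
Near the origin, the critical locus of $P_\lambda$ is contained in the $x_n$-axis. For large admissible $N$, all $f_\lambda$ have an isolated critical point at the origin, and
\[ \Delta_{f_0}(t)=\frac{t^d-1}{t-1}\,\Psi(t), \qquad \Delta_{f_\lambda}(t)=\frac{\prod_{i=1}^n(t^{r_i}-1)}{t-1}\,\Psi(t) \quad (\lambda \neq 0), \]
with a rational function $\Psi$ satisfying $\Psi(-1)=1$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_n$ be the standard basis of $\RR^n$. Consider a compact face of the Newton polyhedron of $f_\lambda$. It is cut out by a linear form with positive coefficients $\ell_1,\ldots,\ell_n$ whose minimum on the polyhedron is $1$. There are three cases.
\begin{itemize}
\item[(a)] The face contains $\kappa e_n$. For large $N$ we have $M\ell_{n-1} \geq 1-p_n/\kappa>\frac12$ and $3\ell_1 \geq 1-1/\kappa>\frac12$. So the face does not contain $v_{n-1}$, $a$, or $p_0e_1$.
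\item[(b)] The face contains $p_0e_1$. Then $\ell_n \geq 1-3/p_0>\frac12$. So the face does not contain $v_n$, $a$, or $\kappa e_n$.
\item[(c)] The exponents on the face are among $a,v_1,\ldots,v_n$. Not all of them occur, since $\sum r_i \neq d$.
\end{itemize}
In each case the exponents on the face are linearly independent. So $f_\lambda$ is Newton non-degenerate. The same holds for $P_\lambda$, for which only (b) and (c) occur.

By non-degeneracy, near the origin there is no critical point in the torus of a coordinate subspace $\CC^I$ on which the polynomial does not vanish identically. Suppose that it does vanish on $\CC^I$. Then $1 \notin I$. If $i \in I$ with $2 \leq i \leq n-1$, then $i-1 \notin I$, and the derivative with respect to $x_{i-1}$ restricts to $x_i^{p_i}$ on $\CC^I$. This leaves only $I=\{n\}$, which occurs for $P_\lambda$ but not for $f_\lambda$. The statements about critical points follow.

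We now apply (\ref{eq:var}). Regard $v_i$ as the edge $\{i-1,i\}$ of a cycle of length $n$. In case (a), a face in $\RR^I$ with $|I|$ vertices can exist only if $I$ is a segment of the path $n-1,n,1,\ldots,n-2$ containing $n$. Each such segment gives one face, with the positive weights
\[ \ell_n=\frac{1}{\kappa}, \qquad \ell_{n-1}=\frac{N+1/M}{\kappa}, \qquad \ell_i=\frac{c_i+\omega_i}{\kappa} \quad (1 \leq i \leq n-2). \]
In case (b), $I$ is a segment of the path $n,1,\ldots,n-1$ containing $1$. Again each segment gives one face. Its weights are $\ell_1=1/p_0$, $\ell_n=1-3/p_0$, and $\ell_i=(1-\ell_{i-1})/p_i$ for $2 \leq i \leq n-1$. Adjoining $n$ to $I=\{1,\ldots,i\}$ changes neither the determinant nor the denominator. So these faces cancel in pairs. In case (c), $I$ has to be the whole cycle. For large $N$ the faces are $\sigma_0$ if $\lambda=0$, and $\sigma_1,\ldots,\sigma_n$ if $\lambda \neq 0$.

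The faces in the cases (a) and (c) are listed in Table~\ref{TabFaces}. We obtain the stated formulas with
\[ \Psi(t)=\prod_{i=0}^{n-2} \left( \frac{t^{\kappa MD_i}-1}{t^{\kappa D_i}-1} \right)^{(-1)^{n-i}}. \]
Since $\kappa$, $M$, and the $D_i$ are odd, $\Psi(-1)=1$.
\end{proof}

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Case & $I$ & Range & $m_\sigma=\det(\sigma)$ \\
\hline
(a) & $\{n\} \cup \{1,\ldots,i\}$ & $0 \leq i \leq n-2$ & $\kappa D_i$ \\
(a) & $\{n-1,n\} \cup \{1,\ldots,i\}$ & $0 \leq i \leq n-2$ & $\kappa MD_i$ \\
(c), $\lambda=0$ & $\{1,\ldots,n\}$ & & $d$ \\
(c), $\lambda \neq 0$ & $\{1,\ldots,n\}$ & $1 \leq i \leq n$ & $r_i$ \\
\hline
\end{tabular}
\end{center}
\caption{Faces of the Newton polyhedron of $f_\lambda$} \label{TabFaces}
\end{table}

\begin{proposition} \label{prop:level}
For large admissible $N$, the Milnor lattice $H$ of $f_1+w^2$ has $T(H) \cong (\ZZ/2^j)^2$ and level $j$.
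\end{proposition}

\begin{proof}
By Lemma~\ref{lem:newton}, the order of $T(H)$ is $|\Delta_{f_1}(-1)|=2^{n-1}=4^j$. Let $\widehat{H}$ be the Milnor lattice of $f_0+w^2$ and let $h$ be its monodromy. We have $\mu(f_\lambda)=\mu(f_0)-1$ for all $\lambda \neq 0$, because $\sum r_i=d-1$. Hence $H$ can be identified with a quadratic sublattice of $\widehat{H}$ such that $\widehat{H}=H \oplus \ZZ\delta$ as a group, where $\delta$ is a vanishing cycle.

The characteristic polynomial of $h$ is the product of $t-1$ and the polynomial
\[ \pm \frac{t^d-1}{t^2-1}\,\Psi(-t). \]
The value of the latter at $t=1$ is $\pm d/2$, which is odd. So $1$ is a simple eigenvalue of $h$, also modulo $2$. Let $\alpha_0$ generate the radical of $\widehat{H}$. Then $\alpha_0$ also spans the radical of $\widehat{H}/2\widehat{H}$, and the lattice $\overline{H}=\widehat{H}/\ZZ\alpha_0$ has odd determinant. Moreover, $\widehat{H}/2\widehat{H}$ is spanned by $\alpha_0$ and the image of $h-1$. The linear form $L(\alpha_0,\cdot)$ vanishes on this image, and $L$ is unimodular. Therefore $L(\alpha_0,\alpha_0)$ is odd, that is, $q(\alpha_0)=1$.

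Write $\alpha_0=\alpha+m\delta$ with $\alpha \in H$. Since $H$ is non-degenerate, $m \neq 0$ and $H$ embeds in $\overline{H}$ with index $|m|$. Thus $4^j=m^2\det \overline{H}$, and so $|m|=2^j$. It follows that
\[ q(\alpha)=q(\alpha_0)=1, \qquad \langle \alpha,H \rangle=m\langle \delta,H \rangle \subset 2^j\ZZ. \]
So the level of $H$ is at least $j$. Since $|T(H)|=4^j$, the last assertion of Proposition~\ref{prop:class} gives both claims.
\end{proof}

\begin{remark}
The model for this lattice is the Grothendieck group of a quadric of dimension $2j-1$, see \cite{Ka}. The spinor bundle $\mathcal{S}$ is exceptional and satisfies $[\mathcal{S}]+[\mathcal{S}(1)]=2^j[\mathcal{O}]$. It plays the role of $\alpha$. This analogy is not used in the proofs.
\end{remark}

\section{Series of singularities}

It remains to add the group $A \oplus A$ without changing the level. Let
\[ g=x_1^3+x_1x_2^{p_2}+\ldots+x_{n-3}x_{n-2}^{p_{n-2}}. \]
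This is a chain polynomial with an isolated singularity and with the weights $\omega_1,\ldots,\omega_{n-2}$. From now on we write $y=x_{n-1}$, $x=x_n$, and $z=(x_1,\ldots,x_{n-2},y,w) \in \CC^n$.

\begin{lemma} \label{lem:model}
The link of $y^M+g+w^2$ is an integral homology sphere. The link $K$ of $\gamma(x,y)+g+w^2$ has $H_{n-1}(K;\ZZ) \cong A \oplus A$.
\end{lemma}

\begin{proof}
By (\ref{eq:var}), $\Delta_g(t)=\prod_{i=0}^{n-2}(t^{D_i}-1)^{(-1)^{n-i}}$. So the eigenvalues $\xi$ of $h_g$ are $D$-th roots of unity different from $1$, and the primitive cube roots of unity are simple eigenvalues. Since $2$, $M$, and $D$ are pairwise coprime, the order of each eigenvalue for $y^M+g+w^2$ has at least three prime factors. This proves the first claim.

Let $H'$ be the kernel of $h^2-h+1$, where $h=h_{g+w^2}$, and let $H''=H_{g+w^2}/H'$. Then $H' \cong \Lambda$. An eigenvalue of $h_\gamma \otimes h$ on $H_\gamma \otimes H''$ has the form $-\theta\xi$. Here $\theta$ is an eigenvalue of $h_\gamma$, and the order of $\xi$ has a prime factor $p$ which does not divide $\Pi$. So $p$ divides the order of $-\theta\xi$. If this order were a power of $p$, then the order of $-\theta$ would divide $\gcd(D,\Pi)=3$. This is excluded by Lemma~\ref{lem:curve}(ii). Hence $h_\gamma \otimes h-1$ is bijective on $H_\gamma \otimes H''$, and the second claim follows from Lemma~\ref{lem:curve}(i).
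\end{proof}

Let $\varphi$ be one of the two polynomials $\gamma(x,y)$ and $\gamma_0(x,y)=y^M+x$. We define
\begin{equation} \label{eq:F}
\begin{split}
G_\varphi(x,\tau,z) & =P_1+w^2+x^{p_n}\big(\tau^M\varphi(x,y/\tau)-y^M\big), \\
F_\varphi(x,z) & =G_\varphi(x,x^N,z).
\end{split}
\end{equation}
These are polynomials, and $F_{\gamma_0}=f_1+w^2$.

\begin{proposition} \label{prop:sum}
For large admissible $N$, the polynomial $F_\gamma$ has an isolated critical point at the origin. Its Milnor lattice $H$ has $T(H) \cong (\ZZ/2^j)^2 \oplus A \oplus A$ and level $j$.
\end{proposition}

\begin{proof}
We compare the links of $F_\gamma$ and $F_{\gamma_0}$. All choices are made for both $\varphi$ simultaneously.

{\em Step 1. The fibres.} The polynomial
\[ G_\varphi(0,\tau,z)=x_1^{p_0}+x_1x_2^{p_2}+\ldots+x_{n-2}y^{p_{n-1}}+w^2 \]
has an isolated singularity. Let $B \subset \CC^n$ be a round Milnor ball for it. For small $(x,\tau)$, the fibre $X_{x,\tau}=\{z \in B \, | \, G_\varphi(x,\tau,z)=0\}$ is transversal to $\partial B$. By Lemma~\ref{lem:newton} and the curve selection lemma, $z=0$ is the only singular point of $X_{x,0}$ for small $x \neq 0$.

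We give $z$ the weights $(\omega_1,\ldots,\omega_{n-2},1/M,1/2)$ and regard $x$ as a parameter. Write $G_\varphi=Q+R+S$, where
\begin{align*}
Q & =xx_1^3+x_1x_2^{p_2}+\ldots+x_{n-3}x_{n-2}^{p_{n-2}}+x^{p_n}y^M+w^2, \\
R & =x^{p_n}\big(\tau^M\varphi(x,y/\tau)-y^M\big), \\
S & =x_{n-2}y^{p_{n-1}}+x_1^{a_1} \cdots x_{n-2}^{a_{n-2}}y^{a_{n-1}}x^{a_n}+x_1^{p_0}.
\end{align*}
Then $Q$ has weight $1$, and so has $R$ if $\tau$ gets the weight $1/M$. All terms of $S$ have weight $>1$. For small $x \neq 0$, $Q$ has an isolated singularity. Moreover, the hypersurface $Q+R=0$ in $\CC^n$ is smooth for $\tau \neq 0$, because $\varphi(x,\cdot)$ has simple roots.

Let $\| \cdot \|$ be a positive smooth function on $\CC^n \setminus \{0\}$ which has weight $1$ and depends only on the absolute values of the coordinates. Put $B_\rho=\{\|z\| \leq \rho\} \cup \{0\}$. For every small $\eta>0$ there are a small $\rho$ and a large $C$ with the following property.
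\begin{itemize}
\item[($*$)] For $|x|=\eta$, $0 \leq \vartheta \leq 1$, and all sufficiently small $\tau \neq 0$, the hypersurface $Q+R+\vartheta S=0$ is smooth in $B_\rho$ and transversal to $\partial B_{\rho'}$ for $C|\tau|^M \leq \rho' \leq \rho$.
\end{itemize}
To see this, rescale $B_{\rho'}$ to $B_1$ and divide the equation by $\rho'$. Then $Q$ is unchanged, $R$ becomes small if $C$ is large, and $S$ becomes small if $\rho$ is small. As $Q=0$ is transversal to $\partial B_1$, we get smoothness and transversality along $\partial B_{\rho'}$. For $\rho'=C|\tau|^M$, the rescaled equations $Q+R=0$ form a compact family of smooth hypersurfaces, while the rescaled $S$ tends to zero with $\tau$. This gives smoothness in the inner ball.

It follows that $X_{x,\tau}$ is smooth for $0<|\tau| \ll |x| \ll 1$. So the parameters of the singular fibres form an analytic germ in $(\CC^2,0)$ of dimension at most one. Hence, for large $N$ and small $x$, the fibre $X_{x,\tau}$ is smooth whenever $0<|\tau| \leq |x|^N$. In particular, $F_\varphi$ has an isolated singularity. We fix such an admissible $N$, large enough for Proposition~\ref{prop:level}, and then a small $\eta$ and a corresponding $\rho$.

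{\em Step 2. The links.} We use the boundary of $\{|x| \leq \eta\} \times B$, with its corners rounded, as the Milnor sphere $S^{2n+1}$ (cf.\ \cite{D2}). For $0<s \leq 1$, let $K_s \subset S^{2n+1}$ be the zero set of $G_\varphi(x,sx^N,z)$, with the normal framing given by this equation. By Step~1, these submanifolds are isotopic to the link $K_1$ of $F_\varphi$. For small $s$ we decompose
\[ K_s=Y \cup Z_\varphi, \qquad Z_\varphi=K_s \cap (\{|x|=\eta\} \times B_\rho), \]
where $Y$ is the closure of the complement of $Z_\varphi$. The isotopy of $Y$ extends to $s=0$, where the equation is $P_1+w^2=0$. So, as a framed submanifold of $S^{2n+1}$ up to isotopy, $Y$ does not depend on $\varphi$.

By ($*$), the framed submanifold $Z_\varphi$ is isotopic to the submanifold $Z'_\varphi$ of $\{|x|=\eta\} \times B_\rho$ given by $Q+R=0$, where $\tau=sx^N$. The substitution
\[ x_i \mapsto s^{M\omega_i}x^{c_i}x_i \ \ (i \leq n-2), \qquad y \mapsto sx^Ny, \qquad w \mapsto s^{M/2}x^{(\kappa-1)/2}w \]
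is well defined, because $N$ is admissible. It transforms $Q+R$ into
\[ s^Mx^{\kappa-1}\big(\varphi(x,y)+g+w^2\big). \]
For $\vartheta=0$, the transversality in ($*$) also holds for all $\rho' \geq \rho$. Therefore $Z'_\varphi$ is a bundle over the circle $|x|=\eta$ whose fibre $V$ is the Milnor fibre of $y^M+g+w^2$, and it is homotopy equivalent to
\[ \{(x,z) \in \CC \times \CC^n \, | \, |x|=\eta, \ \varphi(x,y)+g+w^2=0\}. \]
Since $\eta$ is small, the last space in turn retracts by deformation to its part $Z''_\varphi$ with $z \in B_1$. The link of $\varphi+g+w^2$ is the union of $Z''_\varphi$ and the product of a disc with $\partial V$.

{\em Step 3. The homology.} By Lemma~\ref{lem:model}, $\partial V$ is a homology sphere of dimension $2n-3$. Hence, with any coefficients, $H_{n-1}(\partial Z_\varphi)=0$ and $H_{n-2}(\partial Z_\varphi) \to H_{n-2}(Z_\varphi)$ is injective. (For $n=3$ use the projection to the circle.) The Mayer--Vietoris sequence shows that
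\begin{equation} \label{eq:MV}
\begin{split}
& H_{n-1}(Y) \oplus H_{n-1}(Z_\varphi) \to H_{n-1}(K_s) \quad \mbox{is bijective}, \\
& H_n(Y) \oplus H_n(Z_\varphi) \to H_n(K_s) \quad \mbox{is surjective}.
\end{split}
\end{equation}
The same argument applies to the link of $\varphi+g+w^2$ and identifies its homology in degree $n-1$ with that of $Z''_\varphi$. This gives $H_{n-1}(Z_\gamma;\ZZ) \cong A \oplus A$ by Lemma~\ref{lem:model}. It gives $H_{n-1}(Z_{\gamma_0};\ZZ)=0$, because $\gamma_0+g+w^2$ is non-singular. By Proposition~\ref{prop:level} we conclude that $H_{n-1}(Y;\ZZ) \cong (\ZZ/2^j)^2$. This proves the formula for $T(H)$.

{\em Step 4. The level.} The self-linking number defines a function $q$ on $H_n(Z_\varphi;\ZZ/2) \cong H_n(Z'_\varphi;\ZZ/2)$. It is additive, since it is induced from $H_n(K_s;\ZZ/2)$. We claim that it is zero.

Let $\psi$ be the map which multiplies $x_l$ by $e^{2\pi i\omega_l}$ for $l \leq n-2$ and fixes $x$, $y$, and $w$. It has the odd order $D$. It preserves $S^{2n+1}$, $B_\rho$, and $Q+R$. So it acts on $Z'_\varphi$ and preserves $q$. By the Wang sequence, $H_n(Z'_\varphi;\ZZ/2)$ embeds equivariantly in $H_{n-1}(V;\ZZ/2)$. On $H_{n-1}(V;\ZZ)=H_g \otimes H_{y^M+w^2}$, the map $\psi$ acts as $h_g \otimes 1$. As $h_g$ does not have the eigenvalue $1$, the sum $1+\psi+\ldots+\psi^{D-1}$ acts as zero. Hence
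\[ q(\alpha)=Dq(\alpha)=q(\alpha+\psi\alpha+\ldots+\psi^{D-1}\alpha)=0, \]
as claimed.

Now apply (\ref{eq:MV}) with coefficients in $\ZZ/2^i$, $i \geq 1$. It shows that the level of the Milnor lattice of $F_\varphi$ is at least $i$ if and only if some class in $H_n(Y;\ZZ/2^i)$ has a reduction with self-linking number $1$. This condition does not depend on $\varphi$. So the level for $F_\gamma$ is the same as the level for $F_{\gamma_0}$, which is $j$ by Proposition~\ref{prop:level}.
\end{proof}

\section{Realization}

We can now prove the results announced in the introduction.

\begin{theorem} \label{thm:lattice}
Let $H$ be a non-degenerate quadratic lattice of level $j$ and let $n$ be odd with $n \geq \max(3,2j+1)$. Then there is a polynomial in $n+1$ variables with an isolated critical point at the origin whose Milnor lattice is stably isomorphic to $H$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:class}, $T(H) \cong (\ZZ/2^j)^2 \oplus A \oplus A$ for some $A$. If $j=0$, then we take the polynomial of Proposition~\ref{prop:zero}, where $\varepsilon$ is the Arf invariant of $H$. If $j \geq 1$, then we take the polynomial $F_\gamma$ of Proposition~\ref{prop:sum}. We add pairs of squares of new variables until there are $n+1$ variables. The resulting Milnor lattice has the same invariants as $H$, and Proposition~\ref{prop:class} applies.
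\end{proof}

\begin{theorem} \label{thm:link}
Let $k \geq 1$ and let $\Sigma$ be a smooth closed $(2k-1)$-connected rational homology sphere of dimension $4k+1$ which bounds a parallelizable manifold. Suppose that $\Sigma$ has a lattice of level at most $k$. Then $\Sigma$ is diffeomorphic to the link of an isolated hypersurface singularity in $\CC^{2k+2}$. The assumption on the level is satisfied whenever $H_{2k}(\Sigma;\ZZ)$ has no element of order $2^{k+1}$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:lattice} for $n=2k+1$ with Proposition~\ref{prop:wall}. For the last statement, note that $H_{2k}(\Sigma;\ZZ)$ contains an element of order $2^j$ if $\Sigma$ has a lattice of level $j$, by Proposition~\ref{prop:class}.
\end{proof}

\begin{remark}
For $k=1,3$ the function $q$ in Proposition~\ref{prop:wall} can be chosen freely, so the assumption on the level is no restriction. For the other values of $k$ we do not know whether it can be dropped. Theorem~\ref{thm:lattice} shows that any obstruction in terms of the stable class of the lattice has to depend on the dimension. The first case left undecided is the $9$-dimensional manifold with the lattice $U'(8)$. Our construction realizes this lattice in eight variables, whereas six would be needed.
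\end{remark}

\end{document}
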